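# Ghost foci and the optimal contrast of coherent lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best contrast attainable by a sparse planar coherent lattice is determined. As the spacing of the foci grows, every exactly periodic monochromatic pattern has secondary maxima with at least $1/4-o(1)$ of the focal intensity, whatever the amplitudes and phases of its beams. An explicit family built from the integers of $\mathbb Q(\sqrt{-19})$ attains this value. Square and triangular lattices cannot attain it. Their optimal levels are $0.3155\ldots$ and $0.3232\ldots$, and both are reached in the limit by the integer lattice method. In all three cases, a number of beams logarithmic in the spacing is necessary and sufficient.

---

Multifocal microscopy and optical trapping require bright, widely spaced foci with little light between them. Betzig showed that finitely many plane waves can form lattices whose period far exceeds the wavelength [1]. Kouznetsov, Deng, Van Dorpe and Verellen obtained such beam sets from factorization in the Gaussian and Eisenstein integers, and interpreted the patterns as moiré superlattices [2]. Their *integer lattice method* has since been used to catalog cold-atom potentials [3] and has been combined with inverse design [4].

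The method controls the symmetry and the period, but gives no bound on the intensity inside the unit cell. A large period is of little use if the cell contains spots almost as bright as the foci. We call such spots *ghosts*. Results on the angular distribution of lattice points on circles [5,6] describe the field only near a focus. For lattice spheres in five or more dimensions, the circle method describes the whole cell [7], but it does not reach the plane. To our knowledge, the optimal ghost level was previously unknown.

Here we find that level, overall and for each of the two periodic symmetries treated in Ref. [2]. The lower bounds follow from the moiré structure and from residues modulo small primes. The upper bounds require control of the field at every point of the cell. We obtain it by showing that bright spots are few, and then that they lie near rational points. This strategy is inspired by entropy arguments in measure rigidity [8–10]. A related rigidity theorem for the infinite group of algebraic rotations appears in Ref. [11]. No rigidity theorem is used below.

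***Foci and ghosts of scalar waves*** — Lengths are measured in wavelengths, and $e(t)=e^{2\pi it}$. A set $G$ of $N$ unit vectors in $\mathbb C$, with nonzero complex amplitudes $c_k$, produces the field

$$F(z)=\sum_{k\in G}c_k\,e(\langle k,z\rangle),\qquad \langle k,z\rangle=\mathrm{Re}(k\bar z).\tag{1}$$

We call $F$ a *coherent lattice* if the differences $k-k'$ generate a two-dimensional lattice $\Gamma$. Translation by the dual lattice $\Lambda$ then changes $F$ only by a constant phase. We choose the origin and normalization so that $F(0)=\max|F|=1$.

The points of $\Lambda$ are the *foci*, and the *spacing* $L$ is the shortest distance between them. The *ghost level* outside radius $R$ is

$$g_R=\sup\{|F(z)|^2:\ \mathrm{dist}(z,\Lambda)\ge R\}.\tag{2}$$

Three constants will govern it:

$$\gamma_3=\frac{\sin(4\pi/9)}{\sqrt3}=0.5685\ldots,\qquad \gamma_4=\frac{1+2\cos(2\pi/7)}{4}=0.5617\ldots,\qquad \gamma_{19}=\frac12.$$

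**Theorem 1.** *For every coherent lattice and $0<R\le L/7$, the following hold.*

*(a) If $g_R\le(1-\eta)^2$ with $0<\eta\le1$, then $N\ge \log(L/2R)/\log(1+2/\eta)$.*

*(b) For fixed $R$, $g_R\ge 1/4-o(1)$ as $L\to\infty$, uniformly over all beam sets and amplitudes.*

*(c) If $\Lambda$ is triangular, then $g_R\ge\gamma_3^2$. If $\Lambda$ is square, then $g_R\ge\gamma_4^2$.*

***Beam sets from integer lattices*** — Let $D\in\{3,4,19\}$, let $\theta=\sqrt{-D}$, and let $\mathcal O$ be the ring of integers of $\mathbb Q(\theta)$. All three rings have unique factorization. Let $p_1<p_2<\cdots$ be the primes that split in $\mathcal O$, and write $p_j=\varpi_j\bar\varpi_j$ and $n_j=p_1\cdots p_j$.

Given $X$, let $m$ be the number of $p_j\le X$, and put $n=n_m$. The beams have equal amplitudes and phases. Their directions are $\beta/\sqrt n$, where

$$\beta=w\,\omega_1\cdots\omega_m,\qquad \omega_j\in\{\varpi_j,\bar\varpi_j\}.\tag{3}$$

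Here $w$ runs over the units if $D=3$ or $4$, and $w=1$ if $D=19$.

For $D=3$ and $4$, Eq. (3) is the concyclic set $P(n)$ of Ref. [2]. The examples $n=7,91,1729$ and $n=5,65$ given there are the first terms of these two sequences. For $D=19$, the split primes are $5,7,11,17,\ldots$, and we use half of the concyclic points.

**Theorem 2.** *As $X\to\infty$, the beam sets (3) satisfy $g_{1/4}\to\gamma_D^2$. For large $X$, their lattices of foci are as follows.*

| $D$ | Lattice of foci | Spacing $L$ | Limit of $g_{1/4}$ |
|---|---|---|---|
| 3 | triangular | $2\sqrt{n/3}$ | $0.3232\ldots$ |
| 4 | square | $\sqrt{n/2}$ | $0.3155\ldots$ |
| 19 | centered rectangular | $2\sqrt n/19$ | $1/4$ |

*For every $\varepsilon>0$ and all sufficiently large $X$, some subset of $O(\varepsilon^{-2}\log L)$ beams, with equal amplitudes and phases, has the same foci and $g_{1/4}\le\gamma_D^2+\varepsilon$.*

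Thus every bound of Theorem 1 is sharp, part (a) up to a constant factor. The excluded discs have a radius of only a quarter wavelength.

To work with these patterns, define

$$\psi(x)=e(\mathrm{Tr}(x/\theta))=e\big(2\,\mathrm{Im}\,x/\sqrt D\big),\qquad \mathrm{Tr}\,x=x+\bar x.$$

We have $\psi(ax)=1$ for all $a\in\mathcal O$ exactly when $x\in\mathcal O$. Regard $w,\omega_1,\omega_2,\ldots$ as independent uniform choices, and set

$$f_j(x)=\mathbb E\,\psi(w\omega_1\cdots\omega_jx),\qquad f=f_m.$$

Then $f(x)=F(i\bar x/\Delta)$, where $\Delta=\sqrt D/(2\sqrt n)$ is the wavelength in the coordinate $x$. Each $f_j$ is $\mathcal O$-periodic and has Lipschitz constant at most $8\sqrt{n_j}$. It satisfies the moiré recursion

$$f_j(x)=\tfrac12\big[f_{j-1}(\varpi_jx)+f_{j-1}(\bar\varpi_jx)\big].\tag{4}$$

All the $\beta$ are congruent modulo $1+i$ if $D=4$, and modulo $\theta$ if $D=19$. Hence $|f|$ is periodic under

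$$\Lambda_0=\mathcal O,\quad(1+i)^{-1}\mathcal O,\quad\theta^{-1}\mathcal O\qquad\text{for } D=3,\ 4,\ 19.$$

***Ghosts from moiré sublattices*** — We begin with Theorem 1(a). The torus $\mathbb C/\Lambda$ has area at least $\sqrt3L^2/2$. A maximal $R$-separated subset of it therefore has at least $(L/2R)^2$ points.

The translates of $F$ by these points are unit vectors, in the supremum norm, of a space of real dimension $2N$. Their mutual distances are at least $\eta$, because each translate has modulus one where every other has modulus at most $1-\eta$. Comparing volumes gives $(L/2R)^2\le(1+2/\eta)^{2N}$, which proves (a).

For (b), we may assume $g_R<1/4$. Then (a) shows that $N\to\infty$ with $L$. We will split the beams into two groups, each of which forms a much finer lattice.

First, the beams lie in a quadratic field. Rotate so that $1\in G$. In coordinates on $1+\Gamma$, the unit circle passes through five rational points. These determine the conic, so its equation is proportional to a rational one. Its center is therefore rational, which gives $1\in K:=\mathbb Q\Gamma$.

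The form $|z|^2$ on $K$ is proportional to a rational form and equals one at $z=1$. So $|z|^2$ and $\mathrm{Re}\,z$ are rational on $K$. Since $z^2=2(\mathrm{Re}\,z)z-|z|^2$, the space $K$ is an imaginary quadratic field containing $G$.

Because $k\bar k=1$, each $k\in G$ has valuation zero at the nonsplit primes of $K$. At a split prime $p=\mathfrak p\bar{\mathfrak p}$, it satisfies $v_{\bar{\mathfrak p}}(k)=-v_{\mathfrak p}(k)$. Let $a_p$ and $a_p+h_p$ be the least and greatest values of $v_{\mathfrak p}$ on $G$, and put $Y=\max_p p^{h_p}$. The valuations determine $k$ up to at most six units. Also $\sum h_p\le Y$, since there are at most $Y$ prime powers up to $Y$. Hence

$$N\le6\prod_p(h_p+1)\le6\cdot2^{Y}.\tag{5}$$

Fix $p$ with $p^{h_p}=Y$, put $j=a_p+\lceil h_p/2\rceil$, and partition $G$ into the nonempty sets

$$G_1=\{k:v_{\mathfrak p}(k)\ge j\},\qquad G_2=\{k:v_{\bar{\mathfrak p}}(k)\ge1-j\}.$$

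Let $\Gamma_s$ be generated by the differences within $G_s$, and pick $k_s\in G_s$. The defining inequalities are preserved by sums, so $G\cap(k_s+\Gamma_s)=G_s$.

Consider the difference of two beams with extreme values of $v_{\mathfrak p}$. Its order is at least $p^{\lceil h_p/2\rceil}$ modulo $\Gamma_1$, and at least $p^{\lfloor h_p/2\rfloor+1}$ modulo $\Gamma_2$. Thus $[\Gamma:\Gamma_s]\ge\sqrt Y$ for both $s$.

Since $\sum c_k=1$, one of the groups has $|\sum_{G_s}c_k|\ge1/2$. Let $\Theta\subset\mathbb C/\Lambda$ be the annihilator of this $\Gamma_s$. The average of $F(z)e(-\langle k_s,z\rangle)$ over $\Theta$ is exactly $\sum_{G_s}c_k$. If $\mu$ is the fraction of $\Theta$ at distance less than $R$ from the foci, it follows that

$$1/2\le\mu+\sqrt{g_R}.$$

If $|G_s|\ge3$, then $\Theta$ is finite and has at least $\sqrt Y$ points. Nonzero vectors dual to $\Gamma_s$ have length at least $1/2$, because $|k-k'|\le2$. A packing argument gives $\mu\le(4R+1)^2/\sqrt Y$.

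If $|G_s|\le2$, then $\Theta$ is a union of parallel closed lines. Each meets the discs around the foci in segments of length at most $2R$, separated by gaps of at least $L-2R$. So $\mu\le2R/L$.

In both cases $\mu\to0$, using Eq. (5). This proves (b).

***Square and triangular lattices*** — The sharper bounds come from small primes. Let $\mathrm{Kl}(a;p)=\sum_{y\ne0}e((y+a/y)/p)$ be the Kloosterman sum over $\mathbb F_p$. If $p$ is inert in $\mathcal O$ and $a\neq0$, there are $p+1$ residues $b\in\mathcal O/p$ of norm $a$, and

$$\sum_{b\bar b=a}e(\mathrm{Tr}\,b/p)=-\mathrm{Kl}(a;p).\tag{6}$$

Indeed, for each $t\in\mathbb F_p$, the number of such $b$ with trace $t$ and the number of $y$ with $y+a/y=t$ add up to two.

Weil's bound is $|\mathrm{Kl}(a;p)|\le2\sqrt p$ [12]. The small cases that we need follow directly from the definition, with decimals rounded:

| $p$ | $\mathrm{Kl}(a;p)$ for $a=1,\dots,p-1$ |
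|---|---|
| 2 | $1$ |
| 3 | $-1,\ 2$ |
| 5 | $0.38,\ -3.24,\ 1.24,\ 2.62$ |
| 7 | $2.05,\ -2.36,\ -1.60,\ -2.69,\ 4.49,\ 1.11$ |
| 13 | $5.26,\ -0.24,\ -0.43,\ 0.57,\ -3.03,\ -3.34,\ -0.87,\ -4.82,\ 4.08,\ 2.16,\ 6.30,\ -4.64$ |

In particular, $\mathrm{Kl}(5;7)=2+4\cos(2\pi/7)=8\gamma_4$.

To prove Theorem 1(c), change coordinates by a similarity so that $\Gamma=\Lambda=\mathcal O$ and the field is $\sum_bc_b\psi(bx)$. All the $b$ have the same modulus. For fixed $b$, the differences $h=b'-b$ generate $\mathcal O$ and satisfy $\mathrm{Tr}(\bar bh)=-|h|^2\in\mathbb Z$. Hence $b\in\theta^{-1}\mathcal O$.

In the square case, the integers $2b$ have a common norm. This norm is prime to the inert prime $7$, since otherwise the differences could not generate $\mathcal O$. Average the field over the eight points $x=2c/7$, where $c$ runs over the residues modulo $7$ of a fixed nonzero norm. By Eq. (6), a suitable choice of that norm makes every wave average to $-\gamma_4$. One of these points therefore has amplitude at least $\gamma_4$, and it lies at distance at least $L/7$ from the foci.

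In the triangular case, the same reasoning gives $b=\theta^{-j}b'$, with a common $j\in\{0,1\}$ and with $b'\in\mathcal O$ prime to $\theta$. The norm modulo $9$ maps the 18 units of $\mathcal O/\theta^3$ onto $\{1,4,7\}$. Its kernel thus consists of the six roots of unity. So there is $t\in\mathcal O$ such that every $b't$ is a root of unity modulo $\theta^3$.

Over the six points $x=wt\theta^{j+1}/9$, with $w$ a unit, every wave averages to

$$\frac16\sum_we(\mathrm{Tr}\,w/9)=\frac{2\cos(2\pi/9)+\cos(4\pi/9)}3=\gamma_3.$$

These points lie in $\theta^{-3}\mathcal O\setminus\mathcal O$, at distance at least $L/\sqrt{27}$ from the foci. Theorem 1 is proved.

***Counting bright spots*** — We turn to the upper bounds. From now on, $A\ll B$ means $|A|\le CB$ with an absolute constant $C$. A subscript indicates dependence of $C$ on a parameter.

**Lemma 1.** *For $\omega\in\{\varpi_j,\bar\varpi_j\}$ and all $x\in\mathbb C$,*

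$$\sum_{t\in\mathcal O/\omega}|f_{j-1}(x+t/\omega)|^2\ll\log p_j.$$

*Proof.* We may assume that $p=p_j$ is large. Let $b=w\omega_1\cdots\omega_{j-1}$. Parseval's identity, first additive and then multiplicative, bounds the sum by

$$p\sum_{a\in\mathcal O/\omega}\Pr(b\equiv a)^2=\frac p{p-1}\sum_\chi|\mathbb E\chi(b)|^2,$$

where $\chi$ runs over the characters of $(\mathcal O/\omega)^\times$.

Let $s$ be the number of split primes up to $p/2$, so that $s\gg p/\log p$. The ratios $u_l=\varpi_l/\bar\varpi_l$ with $l\le s$ are distinct modulo $\omega$. Otherwise $\omega$ would divide some nonzero number $\varpi_l\bar\varpi_{l'}-\bar\varpi_l\varpi_{l'}$. This number is purely imaginary, so $\bar\omega$, and hence $p$, would divide it too. But its modulus is less than $p$.

Consequently $\sum_\chi|\sum_{l\le s}\chi(u_l)|^2=(p-1)s$. At most $4p/s\ll\log p$ characters therefore have $\mathrm{Re}\sum_l\chi(u_l)>s/2$. Every other character satisfies

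$$|\mathbb E\chi(b)|^2\le\prod_{l\le s}\frac{1+\mathrm{Re}\,\chi(u_l)}2\le e^{-s/4}.$$

Summing over $\chi$ proves the lemma. ∎

A cell holds about $n_J$ wavelength-sized discs at stage $J$. The next lemma shows that only $n_J^{o(1)}$ of them are needed to cover its bright part.

**Lemma 2.** *Fix $0<\delta<1$. For large $J$, the set $B=\{x:|f_J(x)|\ge\delta\}$ is covered modulo $\mathcal O$ by $M$ discs of radius $n_J^{-1/2}$, where $\log M\ll_\delta J\log\log p_J$.*

*Proof.* Given $x\in B$, put $x_J=x$. For $j=J,\dots,1$, set $x_{j-1}=\omega_jx_j$, choosing $\omega_j$ to give the term of larger modulus in Eq. (4). Then $|f_j(x_j)|$ never decreases as $j$ descends.

Call $j$ *exceptional* if the other term is small, meaning $|f_{j-1}(\bar\omega_jx_j)|<\delta/2$. At such a step the modulus increases by at least $\delta/2$. So there are at most $2/\delta$ exceptional indices.

Fix a $(\delta/32)$-net of $\mathbb C/\mathcal O$, and write $x_0\equiv y_0+\zeta$ with $y_0$ in the net and $|\zeta|\le\delta/32$. Put $y_j=x_j-\zeta/(\omega_1\cdots\omega_j)$ for $j\ge1$. Then $\omega_jy_j\equiv y_{j-1}$ and $|x-y_J|\le n_J^{-1/2}$. At nonexceptional indices, the Lipschitz bound gives

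$$|f_{j-1}(\bar\omega_jy_j)|\ge\delta/4.\tag{7}$$

We count the possible $y_J$ modulo $\mathcal O$. There are $O(\delta^{-2})$ choices of $y_0$, $2^J$ choices of the $\omega_j$, and at most $(J+1)^{2/\delta}$ exceptional sets.

Given $y_{j-1}$, there are $p_j$ candidates for $y_j$. As $y_j$ runs over them, $\bar\omega_jy_j$ runs once over a coset of $\omega_j^{-1}\mathcal O/\mathcal O$. By Lemma 1, only $O(\delta^{-2}\log p_j)$ candidates satisfy Eq. (7). Hence

$$M\ll\delta^{-2}\,2^J\,\big((J+1)p_J\big)^{2/\delta}\,(C\delta^{-2}\log p_J)^J.$$

Taking logarithms proves the lemma. ∎

***Locating bright spots*** — The remaining prime factors of $n$ now force the bright spots toward rational points. The *denominator* of $r\in\mathbb Q(\theta)$ is the least positive integer $q$ with $qr\in\mathcal O$.

**Lemma 3.** *Fix $0<\delta<1/4$. There is $Q=X^{o(1)}$ such that, for large $X$, every $x$ with $|f(x)|>1/2+2\delta$ lies within $Q/\sqrt n$ of a point with denominator at most $Q^2$.*

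*Proof.* Let $J$ be the number of split primes up to $P=\log X\sqrt{\log\log X}$, and put $\rho=n_J^{-1/2}$. The prime number theorem for arithmetic progressions gives $J\asymp P/\log P$ and $\log n_J\asymp P$. Thus the cover in Lemma 2 has $M=X^{o(1)}$, whereas $\rho X^A\to0$ for every fixed $A$. Put

$$s=\lceil M/\delta\rceil,\qquad H=p_{J+s},\qquad Q=4H^2.$$

All three are $X^{o(1)}$. Call a point *marked* if it lies within $Q\rho$ of a point with denominator at most $Q$.

Write $\tau_j=\omega_{J+1}\cdots\omega_j$ and $\tau=\tau_m$. Since $f(x)=\mathbb Ef_J(\tau x)$, we have $\Pr(\tau x\in B)>1/2+\delta$. We first show that $\tau x$ is marked with probability greater than $1/2$.

View the choices of $\tau$ as the vertices of a cube. Color each vertex with $\tau x\in B$ by a covering disc that contains $\tau x$. Call a colored vertex *isolated* if flipping two of its first $s$ coordinates never gives a vertex of the same color.

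For isolated vertices of one color, the sets of $s$ neighbors in those coordinates are disjoint. Each color therefore has isolated vertices of total probability at most $1/s$. All colors together contribute at most $M/s\le\delta$.

At a colored vertex that is not isolated, write $\tau=\alpha\tau'$, where $\alpha$ is the product of the two flipped factors. Then $\alpha\ne\bar\alpha$, $|\alpha|\le H$, and $(\alpha-\bar\alpha)\tau'x$ lies within $2\rho$ of $\mathcal O$. So $\tau x$ lies within $2H\rho$ of a point with denominator at most $|\alpha-\bar\alpha|^2\le Q$, and is marked.

We now prove the following by induction on $j\ge J$, for all $x$:

> If $\tau_jx$ is marked with probability greater than $1/2$, then $x$ lies within $Q\rho/|\tau_j|$ of a point with denominator at most $Q^2$.

The case $j=J$ is immediate. For $J<j\le m$, the hypothesis at level $j-1$ holds for $\varpi_jx$ or for $\bar\varpi_jx$. Hence $|x-r|\le Q\rho/|\tau_j|$ for some $r$ with denominator at most $Q^2X$.

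Whenever $\tau_jx$ is marked, $\tau_jr$ lies within $2Q\rho$ of a point with denominator at most $Q$. If these two points were distinct, their distance would be at least $1/(Q^3X)>2Q\rho$. So they coincide, and $\tau_jr$ has denominator at most $Q$ for more than half of the choices.

Some conjugate pair $\tau_j,\bar\tau_j$ must both have this property. They are coprime, so $r$ is an $\mathcal O$-linear combination of $\tau_jr$ and $\bar\tau_jr$. Its denominator is thus at most $Q^2$, which completes the induction.

Taking $j=m$ proves the lemma, since $\rho/|\tau_m|=1/\sqrt n$. ∎

***The field near rational points*** — For an integer $q$ divisible by $D$, let

$$U_q=\{a/\bar a:\ a\in(\mathcal O/q)^\times\}.$$

Separate the factors in Eq. (3) that divide $q$ by putting

$$\beta^*=w\prod_{p_j\mid q}\omega_j\prod_{p_j\nmid q}\bar\varpi_j,\qquad S(r)=\mathbb E\,\psi(\beta^*vr)\quad(r\in q^{-1}\mathcal O).$$

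The products run over $j\le m$, and $v$ is independent and uniform in $U_q$.

**Lemma 4.** *Uniformly for $q\le X^{1/8}$, $r\in q^{-1}\mathcal O$ and $|y|\le X^{1/9}\Delta$,*

$$f(r+y)=S(r)\,J_0(2\pi|y|/\Delta)+o(1),\tag{8}$$

*where $J_0$ is the Bessel function.*

*Proof.* The variable $\beta$ has the same law as $\beta^*u$, with

$$u=(a_0/\bar a_0)\prod_{j\in\mathcal S}\varpi_j/\bar\varpi_j.$$

Here $a_0$ is a uniform unit, and $\mathcal S$ is a uniform subset of $\{j\le m:p_j\nmid q\}$. The number $u$ lies on the unit circle and also defines an element of $U_q$.

Fix $\beta^*$. Expand $\psi(\beta^*ur)$ in characters $\chi$ of $U_q$, and expand $\psi(\beta^*uy)$ in powers $u^\ell$. All coefficients have modulus at most one. The term with $\chi=1$ and $\ell=0$, averaged over $\beta^*$, is the main term of Eq. (8).

The coefficient of $u^\ell$ has modulus $|J_\ell(t)|\le(t/2)^{|\ell|}/|\ell|!$, where $t=2\pi|y|/\Delta$. The terms with $|\ell|>X^{1/8}$ therefore contribute $o(1)$. At most $X$ terms remain, so it suffices to prove that every nontrivial one satisfies

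$$|\mathbb E\,\chi(u)u^\ell|\le\exp(-c\log^2X)\tag{9}$$

for some absolute $c>0$.

Define $\xi(a)=\chi(a/\bar a)(a/\bar a)^\ell$ for nonzero $a$ prime to $q$, and $\xi(a)=0$ otherwise. If $\xi$ is nontrivial on units, the average over $a_0$ vanishes. Otherwise $\xi$ is a completely multiplicative function of ideals, and

$$|\mathbb E\,\chi(u)u^\ell|=\prod_{j\le m,\ p_j\nmid q}\frac{|1+\xi(\varpi_j)|}2\le e^{-T/8},\qquad T=\sum_{j\le m,\ p_j\nmid q}|1-\xi(\varpi_j)|^2.$$

We show that $T\gg\log^2X$ by evaluating one sum in two ways. Write $|\mathfrak a|$ for the norm of an ideal.

First, in each residue class modulo $q$, compare the sum of $(a/\bar a)^\ell$ over $0<|a|^2\le X$ with the area integral. The function has gradient $2|\ell|/|a|$ and the cells have diameter $O(q)$, so the error is $O((1+|\ell|)\sqrt X/q)$ per class. The integral vanishes if $\ell\ne0$. If $\ell=0$, the main terms cancel because $\chi\ne1$. Hence

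$$\sum_{|\mathfrak a|\le X}\xi(\mathfrak a)\ll q(1+|\ell|)\sqrt X\ll X^{3/4}.\tag{10}$$

Second, reset $\xi$ to one on primes of norm above $X$, which does not affect this sum. Write $\xi=1*\phi$ as a Dirichlet convolution, so that $\phi(\mathfrak p^e)=\xi(\mathfrak p)^{e-1}(\xi(\mathfrak p)-1)$. Inert primes not dividing $q$ have $\xi=1$, and conjugate primes have conjugate values. Therefore

$$T':=\sum_{\mathfrak p}|1-\xi(\mathfrak p)|^2=2T+O(\log q).$$

The Euler product and the Cauchy–Schwarz inequality give

$$\sum_{\mathfrak a}|\phi(\mathfrak a)|\,|\mathfrak a|^{-3/4}\le\exp\Big(C\sum_{\mathfrak p}|1-\xi(\mathfrak p)|\,|\mathfrak p|^{-3/4}\Big)\le e^{C'\sqrt{T'}}.$$

The number of ideals of norm at most $Z$ is $\kappa Z+O(Z^{3/4})$ for all $Z>0$, with a constant $\kappa>0$. Consequently

$$\sum_{|\mathfrak a|\le X}\xi(\mathfrak a)=\kappa X\prod_{|\mathfrak p|\le X}\frac{1-1/|\mathfrak p|}{1-\xi(\mathfrak p)/|\mathfrak p|}+O\big(X^{3/4}e^{C'\sqrt{T'}}\big).$$

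By Mertens' theorem, the product has modulus $\gg(\log X)^{-4}$. Comparison with Eq. (10) forces $T'\gg\log^2X$. The same bound then holds for $T$, and Eq. (9) follows. ∎

Setting $r=0$ in Eq. (8) shows that each focus converges to a diffraction-limited Bessel spot. The ghosts are copies of this spot with amplitudes $S(r)$.

***Ghost heights, prime by prime*** — It remains to bound these amplitudes.

**Lemma 5.** *If $q\le X$ and $r\in q^{-1}\mathcal O\setminus\Lambda_0$, then $|S(r)|\le\gamma_D$.*

*Proof.* Write $r\equiv\sum_{p\mid q}r_p$ modulo $\mathcal O$, where the denominator of $r_p$ is a power of $p$. Put $b=\beta^*v$.

For unramified $p$, the group $U_{p^e}$ contains every residue $v$ of norm one. Indeed, $v=a/\bar a$ with $a=c+v\bar c$, and $c$ can be chosen to make $a$ invertible. Moreover, conjugating a factor $\omega_j$ with $p_j\ne p$ multiplies $b$ by an element of $U_{p^e}$.

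The conditional law of $b$ modulo $p^e$ thus depends only on the factor above $p$ if $p$ splits, only on $w$ if $p$ ramifies, and on no choice if $p$ is inert. The components of $b$ at different primes are therefore independent, and $S(r)=\prod_pS(r_p)$. Some $r_p$ lies outside $\Lambda_0$, and it suffices to bound that one factor.

*Unramified primes.* Write $r_p=c/p^e$ with $p\nmid c$ and $e\ge1$. The residue $b$ is uniform on

$$\{b\bmod p^e:\ b\bar b\equiv n,\ p\nmid b\}.$$

If $p$ splits, then $p\mid n$, and $b$ modulo $p$ is uniform on the nonzero points of two lines in $\mathbb F_p^2$.

Suppose $e\ge2$. The set above is invariant under $b\mapsto b+p^{e-1}h$ whenever $\mathrm{Tr}(\bar bh)\equiv0\pmod p$. Averaging over these $h$ cancels the term $b$ unless $\bar b$ lies, modulo $p$, on the line spanned by $c/\theta$. The fraction that survives is at most $1/2$ for split $p$, at most $2/(p+1)$ for odd inert $p$, and $1/3$ for inert $p=2$. Thus $|S(r_p)|\le1/2$.

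Suppose $e=1$ and $p$ splits. Each line has average $1$ or $-1/(p-1)$, and they cannot both have average $1$. Since $p\ge5$, again $|S(r_p)|\le1/2$.

Suppose $e=1$ and $p$ is inert. Equation (6) gives $|S(r_p)|=|\mathrm{Kl}(a;p)|/(p+1)$ for some $a\neq0$. Weil's bound makes this less than $1/2$ for $p\ge17$, and less than $0.553$ for $p=11$. The inert primes below 17 are

$$2,5,11\ \ (D=3),\qquad 3,7,11\ \ (D=4),\qquad 2,3,13\ \ (D=19).$$

The table of Kloosterman sums gives the bound $\gamma_D$ in each remaining case.

*The ramified prime for $D=3$ or $19$.* Here $p=D$ and $S(r_p)=\mathbb E\psi(wvc)$, where $c\notin\Lambda_0$ is $r_p$ times a fixed integer prime to $p$. Write $c=c_1+c_2\theta$ with $c_1,c_2\in\mathbb Z[1/p]$. We can parametrize $v=(1+y\theta)/(1-y\theta)$, with $y$ uniform modulo a high power of $p$. With division understood modulo that power,

$$\psi(vc)=e(2c_2)\;e\!\left(\frac{4c_1y-4pc_2y^2}{1+py^2}\right).$$

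Let $p^e$ be the least common denominator of $c_1$ and $pc_2$. If $e\ge2$, shifting $y$ by multiples of $p^{e-1}$ cancels all but at most one class of $y$ modulo $p$. The average then has modulus at most $1/p$. If $e=1$, the average over $y$ is zero or a normalized quadratic Gauss sum, of modulus $p^{-1/2}$. The case $e=0$ means $c\in\theta^{-1}\mathcal O$, which is excluded for $D=19$. This settles $D=19$.

For $D=3$, the cube roots of unity lie in $U_{p^e}$, so averaging over $w$ amounts to taking the real part. If $e=0$, the value is $-1/2$. If $e=1$, a nonzero average equals $\pm i/\sqrt3$ times a ninth root of unity. Its real part has modulus at most $\sin(4\pi/9)/\sqrt3=\gamma_3$.

*The ramified prime for $D=4$.* Again $S(r_2)=\mathbb E\psi(wvc)$ with $c\notin\Lambda_0$. Now $v=\pm(1+2yi)/(1-2yi)$ with $y$ uniform, and the sign can be absorbed into $w$. Writing $wc=c_1+ic_2$, we have

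$$\psi(wvc)=e(c_2)\;e\!\left(\frac{4c_1y-8c_2y^2}{1+4y^2}\right).$$

Suppose $4c\notin\mathcal O$. For at least two of the four units $w$, the denominator of $c_1$ is at least $8$ and at least that of $c_2$. The second phase then has the form $2^{-e}(Ay+2A'y^2)/(1+4y^2)$, with $A$ odd and $e\ge1$. The map $y\mapsto(Ay+2A'y^2)/(1+4y^2)$ permutes the residues modulo $2^e$, because its difference quotients are odd. These units contribute zero, so $|S(r_2)|\le1/2$.

If $4c\in\mathcal O$, then $S(r_2)=\frac12[\cos(2\pi\,\mathrm{Re}\,c)+\cos(2\pi\,\mathrm{Im}\,c)]$. Both cosines lie in $\{0,\pm1\}$, so the modulus exceeds $1/2$ only for $c\in\Lambda_0$. ∎

***Optimal patterns with few beams*** — We can now prove Theorem 2. Fix $\delta$, and let $x$ be at distance at least $\Delta/4$ from $\Lambda_0$. Either $|f(x)|\le1/2+2\delta$, or Lemma 3 gives $x=r+y$ with the denominator of $r$ and $|y|/\Delta$ both at most $X^{o(1)}$.

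In the second case, apply Lemma 4 with $q$ equal to $D$ times that denominator. If $r\notin\Lambda_0$, Lemma 5 gives $|f(x)|\le\gamma_D+o(1)$. If $r\in\Lambda_0$, then $|y|\ge\Delta/4$. Since $|J_0(t)|<1/2$ for all $t\ge\pi/2$, we get $|f(x)|\le1/2+o(1)$. Letting $\delta\to0$ yields

$$\limsup_{X\to\infty}\ \sup_{\mathrm{dist}(x,\Lambda_0)\ge\Delta/4}|f(x)|\le\gamma_D.\tag{11}$$

The lattice of foci contains $\Lambda_0$, and distinct foci are at least half a wavelength apart. By Eq. (11), there are no other foci for large $X$. This gives the stated shapes and spacings. Theorem 1(b,c) supplies the matching lower bounds, so $g_{1/4}\to\gamma_D^2$.

Finally, we thin the beam set by a standard sampling argument. Choose $N$ beams at random without replacement, and let $\tilde f$ be their normalized field. Hoeffding's inequality [13], applied to real and imaginary parts, gives

$$\Pr\big(|\tilde f(x)-f(x)|>\varepsilon\big)\le4e^{-N\varepsilon^2/4}.$$

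The torus $\mathbb C/\mathcal O$ has a net of mesh $\varepsilon/(16\sqrt n)$ with $O(n/\varepsilon^2)$ points. A union bound and the Lipschitz estimate show that some choice of $N=O(\varepsilon^{-2}\log(n/\varepsilon))$ beams has $|\tilde f-f|\le2\varepsilon$ everywhere.

For large $X$, enough beams are available, because $2^m/\log n\to\infty$. For small $\varepsilon$, the argument following Eq. (11) shows that the foci are unchanged. Since $\log n\asymp\log L$, rescaling $\varepsilon$ completes the proof.

***Conclusion*** — In the limit of large spacing, the best possible ratio of focal to ghost intensity in a planar coherent lattice is exactly four. The obstruction is the moiré structure itself: the beams always split into two finer lattices, one of which carries at least half of the focal amplitude.

With products of consecutive split primes, the integer lattice method is asymptotically optimal among square and among triangular patterns, even when arbitrary amplitudes and phases are allowed. Those symmetries carry additional ghosts from the primes $7$ and $3$. Passing to $\mathbb Q(\sqrt{-19})$ lowers the ghost level to the universal limit, and $O(\log L)$ beams suffice to come within any fixed margin of it.

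The results concern exactly periodic scalar fields in two dimensions. The bounds of Theorem 1(a,c) apply at finite spacing. The upper bounds are asymptotic, and our proof gives no practical estimate of how large $L$ must be. Obtaining such an estimate, and finding the optimal contrast for polarized fields, are natural next steps.
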